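\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ls}{(-\Delta)^s}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]

\title[Fractional magnetic equation with a rough nonlinearity]{The Inverse Problem for the Fractional Magnetic Schr\"odinger Equation with a Non-differentiable Nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We recover the magnetic potential and the nonlinear electric potential $a(x,z)$ of a fractional magnetic Schr\"odinger equation, up to the natural gauge, without analyticity or sign conditions. If $a$ satisfies a one-sided Lipschitz condition in $z$, arbitrarily small exterior data determine the magnetic potential and the values of $a$ near $z=0$. If the size of the data is not restricted, both potentials are determined completely, and $a$ need only be continuous in $z$. Counterexamples show that the Lipschitz condition cannot be replaced by a H\"older condition, and that the support condition on the magnetic potential cannot be dropped.
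\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded open set and let $0<s<1$. This paper concerns the recovery of the real potentials $A(x,y)$ and $a(x,z)$ in
\begin{equation}\label{eq:main}
\begin{cases}
\Ls_Au+a(x,u)=0&\text{in }\Omega,\\
u=g&\text{in }\Omega_e:=\R^n\setminus\overline\Omega,
\end{cases}
\end{equation}
from exterior measurements. Here $\Ls_A$ is the fractional magnetic Laplacian of Covi \cite{Covi}, whose definition is recalled below.

The fractional Calder\'on problem was posed and solved by Ghosh, Salo and Uhlmann \cite{GSU}, using unique continuation and a density property first found in \cite{DSV}. A single measurement suffices for a scalar potential \cite{GRSU}. Covi \cite{Covi} treated the linear equation $\Ls_Au+qu=0$ when $A$ is supported in $\Omega\times\Omega$ and satisfies a sign condition, and suggested that the support condition is unnecessary. Other nonlocal perturbations are studied in \cite{BGU,Covi2}.

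For \eqref{eq:main}, Lai and Zhou \cite{LZ} proved uniqueness up to gauge from small data. They assume that $A$ is H\"older continuous and supported in $\Omega\times\Omega$, that $a$ is analytic in $z$, and that two sign conditions hold which yield a maximum principle. Their method is higher order linearization, which is also used for related equations in \cite{LL2,KMS,CLY}. A different magnetic operator is considered in \cite{Li}. When $A=0$, Lai and Lin \cite{LL} recovered a nonlinearity with $\partial_za$ continuous, bounded and nonnegative on the set of values taken by solutions. A fractional obstacle problem is treated in \cite{UZ}. For the local equation $\Delta u+a(x,u)=0$, Johansson, Nurminen and Salo \cite{JNS,JNS2} removed the sign condition and recovered $a$ near a given solution when it is $C^{1,\alpha}$ in $z$. They also note that in the local case $a$ cannot in general be recovered for all $z$.

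We now fix the setting. With $C_{n,s}$ the normalizing constant of $\Ls$, put
\[
\omega(x,y)=\sqrt{\frac{C_{n,s}}2}\,\frac{y-x}{|y-x|^{n/2+s+1}},\qquad
\nabla^s_Au=(u(x)-u(y))\,\omega(x,y)+A(x,y)u(x).
\]
Then $\langle\Ls_Au,v\rangle:=\langle\nabla^s_Au,\nabla^s_Av\rangle_{L^2(\R^{2n})}$. We write $A_{a||}$ and $A_{s||}$ for the components parallel to $y-x$ of $\frac12(A(x,y)-A(y,x))$ and $\frac12(A(x,y)+A(y,x))$.

\begin{definition}
The pair $(A,a)$ is admissible if the following hold.
\begin{enumerate}
\item $A:\R^{2n}\to\R^n$ is measurable and $|A(x,y)|\le C(1+|x-y|)^{-n}$.
\item $a:\Omega\times\R\to\R$ is measurable in $x$ and continuous in $z$. For some $p\in(\frac n{2s},\infty)$ and all $R>0$, the function $\sup_{|z|\le R}|a(\cdot,z)|$ belongs to $L^p(\Omega)$.
\end{enumerate}
\end{definition}

For an admissible pair we set
\begin{equation}\label{eq:gauge}
V(x)=\int_{\R^n}\big(2A\cdot\omega+|A|^2\big)\,dy,\qquad b(x,z)=a(x,z)+V(x)z .
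\end{equation}
Equation \eqref{eq:main} depends on $(A,a)$ only through $A_{a||}$ and $b$, see Section~\ref{sec:not}. This is the gauge invariance of \cite{Covi,LZ}, so these are the quantities one can hope to recover.

Problem \eqref{eq:main} need not be well posed, so we use Cauchy data, as in \cite{LL,JNS}. Fix nonempty open sets $W_1,W_2\subset\Omega_e$. For two admissible pairs $(A_j,a_j)$, a set $\mathcal S\subset C_c^\infty(W_1)$ and $0<R\le\infty$, let
\[
\mathcal C_j(\mathcal S,R)=\big\{(g,\Ls_{A_j}u|_{W_2}):\ g\in\mathcal S,\ \|u\|_{L^\infty(\Omega)}<R\big\},
\]
where $u$ ranges over the solutions of \eqref{eq:main} with potentials $(A_j,a_j)$. We write $\mathcal C_j(R)$ if $\mathcal S=C_c^\infty(W_1)$, and $\mathcal C_j=\mathcal C_j(\infty)$. Where the Dirichlet-to-Neumann (DN) map exists, these sets are parts of its graph. We assume that there are nonempty open sets $U_1\subset W_1$ and $U_2\subset W_2$ with
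\begin{equation}\label{eq:supp}
A_1(x,y)=A_2(x,y)=0\quad\text{whenever $x$ or $y$ lies in }U_1\cup U_2 .
\end{equation}
This holds if $A_1,A_2$ vanish outside $\Omega\times\Omega$. It also holds for all compactly supported $A_1,A_2$ if $W_1,W_2$ are unbounded.

The main result is the following.

\begin{theorem}\label{thm:small}
Let $(A_1,a_1)$ and $(A_2,a_2)$ be admissible and satisfy \eqref{eq:supp}. Suppose that for some $M,R\in(0,\infty)$ and almost every $x\in\Omega$,
\begin{equation}\label{eq:osl}
a_1(x,0)=0,\qquad z\mapsto a_1(x,z)+Mz\ \text{ is nondecreasing on }[-R,R].
\end{equation}
If $\mathcal C_1(\mathcal S,R)\subset\mathcal C_2$ for some neighborhood $\mathcal S$ of $0$ in $C_c^\infty(W_1)$, then
\[
A_{1,a||}=A_{2,a||}\quad\text{a.e. in }\Omega\times\Omega ,
\]
and for almost every $x\in\Omega$ there is $\rho(x)>0$ such that
\[
b_1(x,z)=b_2(x,z)\quad\text{for }|z|\le\rho(x).
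\]
In particular, $b_1(x,\cdot)=b_2(x,\cdot)$ on $\R$ if $a_1,a_2$ are real analytic in $z$.
\end{theorem}

This contains \cite[Theorem 1]{LZ}, see Remark~\ref{rem:LZ}. Condition \eqref{eq:osl} concerns only one of the two pairs. It allows every uniformly Lipschitz nonlinearity vanishing at $z=0$. It also allows every continuous nondecreasing one, such as $|z|^{1/2}\operatorname{sign}z$ or the Cantor function. Without analyticity the conclusion must be local in $z$, because $\mathcal C_1(\mathcal S,R)$ does not depend on the values of $a_1$ for $|z|\ge R$.

If the exterior data may be large, no condition beyond admissibility is needed on $a$, and the nonlinearity is recovered everywhere.

\begin{theorem}\label{thm:large}
Let $(A_1,a_1)$ and $(A_2,a_2)$ be admissible and satisfy \eqref{eq:supp}, and let $0<R\le\infty$. Then $\mathcal C_1(R)\subset\mathcal C_2$ if and only if
\begin{gather*}
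A_{1,a||}=A_{2,a||}\ \text{ a.e. in }(\Omega\cup W_2)\times(\Omega\cup W_1),\qquad V_1=V_2\ \text{ a.e. in }W_1\cap W_2,\\
b_1(x,z)=b_2(x,z)\ \text{ for a.e. }x\in\Omega\text{ and all }|z|<R .
\end{gather*}
\end{theorem}

It is natural to ask whether \eqref{eq:osl} and \eqref{eq:supp} can be deleted from Theorem~\ref{thm:small}. Neither can.

\begin{theorem}\label{thm:ex}
\textup{(a)} Let $\Omega$ be Lipschitz, let $\operatorname{dist}(W_1,\Omega)>0$, and let $0<\alpha<1$. There exist $R>0$ and a nonlinearity $a$ with $a(x,0)=0$ and
\[
|a(x,z)-a(x,z')|\le C|z-z'|^\alpha\qquad(|z|,|z'|\le1)
\]
that has the following property. If $|A|\le1$ and $A$ vanishes outside $\Omega\times\Omega$, then the only solution of \eqref{eq:main} with $g\in C_c^\infty(W_1)$, $|g|<1$ and $\|u\|_{L^\infty(\Omega)}<R$ is $u=0$. Hence these data carry no information about $A$.

\textup{(b)} Let $W_1=W_2=\Omega_e$ and $N\ge n+2$. There exist $A_1,A_2\in C^1(\R^{2n},\R^n)$ with
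\[
|A_j|\le C(1+|x|+|y|)^{-N},\qquad A_{j,s||}=0,\qquad A_{j,a||}\cdot(y-x)\ge0,
\]
such that the equations $\Ls_{A_j}u=0$ have the same DN map, although $A_{1,a||}\ne A_{2,a||}$ in $\Omega\times\Omega$. If $W_1,W_2$ are bounded instead, $A_1,A_2$ can be chosen with compact support.
\end{theorem}

Part (b) disproves the suggestion in \cite{Covi} that the support condition can be removed. Counterexamples of another kind are known for the fractional conductivity equation with partial data \cite{RZ}. Part (a) works through a lack of small solutions. We do not know whether \eqref{eq:osl} can be replaced by the assumption that \eqref{eq:main} is uniquely solvable for small data.

The proofs start from the observation, familiar from \cite{GRSU,LL}, that Cauchy data determine the solution. Theorem~\ref{thm:large} then follows from a Runge approximation by exact solutions of the nonlinear equation. We obtain it from Schauder's theorem, in the spirit of the controllability argument of \cite{FPZ}; compare also the nonlinear approximation result in \cite{DSV2}.

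This approximation uses large data, so Theorem~\ref{thm:small} needs a different proof. We first stabilize the equation by finitely many exterior data, an idea related to the treatment of the linearized kernel in \cite{JNS,JNS2}. We then differentiate the solution map, rather than $a$, at almost every point of an infinite-dimensional cube of data. The derivative need not have dense range. However, its range is stable under cutoffs, and a strong maximum principle shows that it reaches almost every pair of points for sufficiently many data.

Section~\ref{sec:forward} constructs solutions of \eqref{eq:main}. Theorems~\ref{thm:small} and \ref{thm:large} are proved in Section~\ref{sec:inverse}, and Theorem~\ref{thm:ex} in Section~\ref{sec:ex}.

\section{The forward problem}\label{sec:forward}

\subsection{Notations}\label{sec:not}
We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and extend functions on $\Omega$ by zero. Let $H$ be the closure of $C_c^\infty(\Omega)$ in $H^s(\R^n)$, with the inner product
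\[
\E(u,v)=\iint_{\R^{2n}}(u(x)-u(y))(v(x)-v(y))\,|\omega|^2\,dx\,dy=\langle\Ls u,v\rangle .
\]
The embedding $H\subset L^2(\Omega)$ is compact. Also $L^{q_*}(\Omega)\subset H^*$ for $q_*=\frac{2n}{n+2s}$, and $q_*<\frac n{2s}$. A solution of \eqref{eq:main} is a bounded function $u$ with $u-g\in H$ that satisfies the equation in the sense of distributions in $\Omega$.

We use two standard facts about a function $\xi$ with $\E(\xi,\xi)<\infty$. First, $\E(\xi_+,\xi_+)\le\E(\xi,\xi_+)$. Second, if $\xi\ge0$ and $w\in H$, then $(w-\xi)_+\in H$, as one sees by approximating $w$ by functions in $C_c^\infty(\Omega)$.

For admissible $A$, put $\kappa=2A_{a||}\cdot\omega$. This kernel is symmetric, and it determines $A_{a||}=\kappa\omega/(2|\omega|^2)$. Since $n/2+s<n$, both $|A||\omega|$ and $|A|^2$ are bounded by an integrable function of $x-y$. Hence $V$ is bounded, and $Ku(x)=\int\kappa(x,y)u(y)\,dy$ defines a bounded operator on $L^q(\R^n)$ for $1\le q\le\infty$. Expanding $\nabla^s_Au\cdot\nabla_A^sv$ gives
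\begin{equation}\label{eq:op}
\Ls_A=\Ls-K+V .
\end{equation}
With $Q=V-\int\kappa\,dy=\int(2A_{s||}\cdot\omega+|A|^2)\,dy$, this yields
\begin{equation}\label{eq:form}
\langle\Ls_Aw,w\rangle=\E(w,w)+\frac12\iint\kappa\,(w(x)-w(y))^2\,dx\,dy+\int Qw^2\,dx .
\end{equation}
In the notation of \cite{Covi,LZ}, $Q=(\nabla\cdot)^sA_{s||}+\int|A|^2dy$.

In Sections~\ref{sec:forward} and \ref{sec:inverse} all magnetic potentials satisfy \eqref{eq:supp}. We shrink $U_1,U_2$ to balls whose closures lie in the original sets. Let $\mathcal D$ be the Fr\'echet space of smooth functions supported in $\overline{U_1}$. For $g\in C_c^\infty(\Omega_e)$ put
\[
h_g(x)=C_{n,s}\int\frac{g(y)}{|x-y|^{n+2s}}\,dy\quad(x\in\overline\Omega),\qquad\mathcal H=\{h_g:\ g\in\mathcal D\}.
\]
If $g\in\mathcal D$, then $Kg=0$. So, for $v\in H\cap L^\infty$, the function $u=g+v$ solves \eqref{eq:main} if and only if
\begin{equation}\label{eq:red}
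\Ls v-Kv+b(x,v)=h_g\quad\text{in }\Omega .
\end{equation}

\subsection{Preliminary results}
The following form of unique continuation goes back to Riesz \cite{Riesz}; see also \cite{GSU}.

\begin{lemma}\label{lem:riesz}
Let $\mu$ be a finite signed measure on a compact set $E$, and let $U$ be an open ball disjoint from $E$. If $\int|x-y|^{-n-2s}d\mu(x)=0$ for all $y\in U$, then $\mu=0$. Consequently $\mathcal H$ is dense in $C(\overline\Omega)$, in $L^q(\Omega)$ for $q<\infty$, and in $H^*$.
\end{lemma}

\begin{proof}
Applying $\Delta_y$ repeatedly gives $\int|x-y|^{-n-2s-2k}d\mu(x)=0$ for all $k\ge0$ and $y\in U$. For fixed $y$, the function $|x-y|^{n+2s}e^{-|x-y|^2}$ is a uniform limit on $E$ of polynomials in $|x-y|^{-2}$. Hence the entire function $\mu*e^{-|\cdot|^2}$ vanishes in $U$, and so everywhere. Taking Fourier transforms, $\mu=0$. The density follows from the Hahn--Banach theorem.
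\end{proof}

\subsection{Boundedness of solutions}
Let $If(x)=c_{n,s}\int_\Omega|x-y|^{2s-n}f(y)\,dy$ be the Riesz potential, normalized by $\Ls If=f$. By Young's inequality,
\begin{equation}\label{eq:young}
\|If\|_{q'}\le C\|f\|_q\qquad\text{if }\ \frac1q-\frac1{q'}<\frac{2s}n,\quad 1\le q,q'\le\infty .
\end{equation}

\begin{lemma}[Comparison]\label{lem:comp}
Let $w\in H$ and $\beta,f\in L^{q_*}(\Omega)$ satisfy $\Ls w+\beta=f$ and $\beta w\ge0$ in $\Omega$. Then $-If_-\le w\le If_+$.
\end{lemma}

\begin{proof}
By the Hardy--Littlewood--Sobolev inequality, $If_+$ has finite energy. Thus $\zeta=(w-If_+)_+$ belongs to $H$. Where $\zeta>0$ we have $w>0$, and hence $\beta\ge0$. Therefore
\[
\E(\zeta,\zeta)\le\E(w-If_+,\zeta)=\int_\Omega(f-f_+-\beta)\zeta\,dx\le0,
\]
and $\zeta=0$. The lower bound follows by changing signs.
\end{proof}

In particular, the solution operator $G$ of $\Ls w=f$, $w\in H$, is bounded from $L^p(\Omega)$ to $H\cap L^\infty$ for $p>\frac n{2s}$.

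\subsection{Runge approximation for the nonlinear equation}

\begin{proposition}\label{prop:runge}
Let $(A,a)$ be admissible, $\phi\in C_c^\infty(\Omega\cup W_1)$ and $\delta>0$. Then \eqref{eq:main} has a solution $u=\phi+g+r$, with exterior datum $\phi|_{W_1}+g$, where $g\in\mathcal D$, $r\in H$ and $\|r\|_\infty\le\delta$.
\end{proposition}

\begin{proof}
The set $\mathcal K=\{r\in H:\|r\|_H\le1,\ \|r\|_\infty\le\delta\}$ is convex and compact in $L^2(\Omega)$. By dominated convergence, the map
\[
\Psi(r)=\big[\Ls\phi-K(\phi+r)+b(x,\phi+r)\big]\big|_\Omega
\]
is continuous from $\mathcal K$, with the $L^2$ topology, to $L^p(\Omega)$. Let $\eta>0$. By Lemma~\ref{lem:riesz}, the compact set $\Psi(\mathcal K)$ is covered by finitely many open $\eta$-balls with centers $h_i\in\mathcal H$. For $f\in\Psi(\mathcal K)$ define
\[
\Pi f=\frac{\sum_i(\eta-\|f-h_i\|_p)_+\,h_i}{\sum_i(\eta-\|f-h_i\|_p)_+}\in\mathcal H .
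\]
Then $\Pi$ is continuous and $\|\Pi f-f\|_p\le\eta$. For small $\eta$, the continuous map $r\mapsto G(\Pi\Psi(r)-\Psi(r))$ therefore sends $\mathcal K$ into itself. By Schauder's theorem it has a fixed point $r$. Choose $g\in\mathcal D$ with $h_g=\Pi\Psi(r)$. Then $\Ls r+\Psi(r)=h_g$ in $\Omega$, which is the equation for $u=\phi+g+r$.
\end{proof}

\subsection{Well-posedness of a stabilized equation}\label{sec:stab}
In this subsection $(A,a)$ is admissible and satisfies \eqref{eq:osl}, and $\mathcal S$ is a neighborhood of $0$ in $C_c^\infty(W_1)$. Increase $M$ by $\|V\|_\infty$. Let $F(x,z)=b(x,z)+Mz$ for $|z|\le R$, and let $F(x,z)=F(x,\pm R)$ for $\pm z>R$. Then $F$ is continuous and nondecreasing in $z$, $F(x,0)=0$, and $|F|$ is bounded by a function in $L^p(\Omega)$.

By Lemma~\ref{lem:riesz}, $L^2(\Omega)$ has an orthonormal basis of functions $e_i=h_{\gamma_i}$ with $\gamma_i\in\mathcal D$. Let $P$ be the orthogonal projection onto the span of $e_1,\dots,e_m$, and let $\Lambda=M+\|K\|_{L^2\to L^2}$. Since $H\subset L^2(\Omega)$ is compact, we can fix $m$ so that $\Lambda\|w-Pw\|_2^2\le\frac12\|w\|_H^2$ for all $w\in H$. The operator $T=K+M-\Lambda P$ is bounded on $L^q(\Omega)$ for $1\le q\le\infty$, and
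\begin{equation}\label{eq:T}
\langle Tw,w\rangle\le\tfrac12\|w\|_H^2\qquad(w\in H).
\end{equation}
The stabilized equation is
\begin{equation}\label{eq:stab}
\Ls v+F(x,v)-Tv=f\quad\text{in }\Omega,\qquad v\in H .
\end{equation}

\begin{proposition}\label{prop:J}
For every $f\in H^*$, equation \eqref{eq:stab} has a unique solution $v=J(f)$. One has $J(0)=0$ and the following.
\begin{enumerate}
\item[(i)] $\frac12\|J(f)-J(f')\|_H^2\le\langle f-f',J(f)-J(f')\rangle$. In particular, $J:H^*\to H$ is Lipschitz.
\item[(ii)] If $q>\frac n{2s}$ and $f-f'\in L^q(\Omega)$, then $\|J(f)-J(f')\|_\infty\le C_q\|f-f'\|_q$.
\item[(iii)] There is a neighborhood $\mathcal D_0$ of $0$ in $\mathcal D$ such that, for $g\in\mathcal D_0$, the function $v=J(h_g)$ satisfies $\|v\|_\infty<R$ and $\tilde g+v$ solves \eqref{eq:main} for some datum $\tilde g\in\mathcal S\cap\mathcal D$.
\end{enumerate}
\end{proposition}

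\begin{proof}
The left side of \eqref{eq:stab} is a continuous map $H\to H^*$, and it is strongly monotone by \eqref{eq:T}. The Browder--Minty theorem gives existence and uniqueness, and (i) is the monotonicity inequality.

Put $w=J(f)-J(f')$ and $\beta=F(x,J(f))-F(x,J(f'))$. Then
\begin{equation}\label{eq:diff}
\Ls w+\beta=f-f'+Tw,\qquad \beta w\ge0,\qquad\beta=0\ \text{ where }w=0 .
\end{equation}
Lemma~\ref{lem:comp} gives $|w|\le I|f-f'|+I|Tw|$. By (i), $\|w\|_2\le C\|f-f'\|_q$. Finitely many applications of \eqref{eq:young} raise the exponent from $2$ to $\infty$, which proves (ii).

If $g\in\mathcal D$ is small, then $\|v\|_\infty<R$ by (ii). In that case \eqref{eq:stab} becomes \eqref{eq:red} with the datum $\tilde g=g-\Lambda\sum_{i\le m}\langle v,e_i\rangle\gamma_i$. Since $\tilde g\to0$ in $\mathcal D$ as $g\to0$, (iii) follows.
\end{proof}

The operator $\Ls-T$ need not satisfy a maximum principle. The next result supplies a local substitute.

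\begin{proposition}[Strong maximum principle]\label{prop:sign}
Let $x_1\ne x_2$ be points of $\Omega$. There are balls $B_1,B_2\subset\Omega$ centered at $x_1,x_2$, and functions $h_1,h_2\in\mathcal H$, with the following property. If $f\in H^*$, $\{i,j\}=\{1,2\}$, $\tau_i>0$ and $|\tau_j|\le2\tau_i$, then
\[
J(f+\tau_1h_1+\tau_2h_2)>J(f)\quad\text{a.e. in }B_i .
\]
\end{proposition}

\begin{proof}
Fix $\phi\in C_c^\infty(B(0,2))$ with $0\le\phi\le1$ and $\phi=1$ on $B(0,1)$. For small $r>0$ put $\phi_k=\phi((\cdot-x_k)/r)$ and $B_k=B(x_k,r/2)$. Choose $h_k\in\mathcal H$ with $\|h_k-\phi_k\|_\infty\le r^n$. The estimates below refer to $r\to0$ and are uniform in $f,\tau_1,\tau_2$. By symmetry we take $i=1$.

Put $h=h_1+(\tau_2/\tau_1)h_2$ and $w=(J(f+\tau_1h)-J(f))/\tau_1$. By \eqref{eq:diff},
\[
\Ls w+\beta=h+Tw,
\]
where $\beta w\ge0$, and $\beta\le0$ wherever $w\le0$. We have $\|h\|_q\le Cr^{n/q}$ for all $q$. Proposition~\ref{prop:J} therefore gives
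\[
\|w\|_2\le C\|h\|_{q_*}\le Cr^{n/2+s},\qquad\|w\|_\infty\le C_\sigma r^\sigma\quad\text{for every }0<\sigma<2s .
\]
Fix a finite $q>\max\{2,\frac n{2s}\}$. Since $n/2+s>2s$, interpolation with $\sigma$ close to $2s$ gives $\|w\|_q=o(r^{2s})$.

Let $\rho=|x_1-x_2|/2$. We have $(h+Tw)_-\le2\phi_2+3r^n+|Tw|$, and $I\phi_2\le Cr^n$ on $B(x_1,\rho)$. By Lemma~\ref{lem:comp} and \eqref{eq:young},
\[
w\ge-\delta\ \text{ in }B(x_1,\rho),\qquad\delta:=C(r^n+\|w\|_q)=o(r^{2s}).
\]
Fix $\chi\in C_c^\infty(B(x_1,\rho))$ with $0\le\chi\le1$ and $\chi=1$ on $B(x_1,\rho/2)$. Put $\psi=\phi(2(\cdot-x_1)/r)$, and define the barrier
\[
\underline w=-\delta(1-\psi)-\|w\|_\infty(1-\chi).
\]
Then $\underline w\le0$ everywhere, $\underline w=0$ on $B_1$, and $w\ge\underline w$ wherever $\psi=0$. Moreover,
\[
|\Ls\underline w|\le C\delta r^{-2s}+C\|w\|_\infty=o(1),\qquad h+Tw\ge1-o(1)\ \text{ on }\supp\psi .
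\]
Fix $r$ so small that $h+Tw-\Ls\underline w\ge\frac34$ on $\supp\psi$.

For $\epsilon\ge0$, the function $\zeta_\epsilon=(\underline w+\epsilon\psi-w)_+$ has finite energy and is supported in $\supp\psi$. It thus belongs to $H$. If $\epsilon$ is small, then
\begin{equation}\label{eq:test}
0\ge\E(w-\underline w-\epsilon\psi,\zeta_\epsilon)\ge\int_\Omega\big(\tfrac12-\beta\big)\zeta_\epsilon\,dx .
\end{equation}
Take $\epsilon=0$ first. Since $\beta\le0$ where $\zeta_0>0$, we get $\zeta_0=0$, that is, $w\ge\underline w$. It follows that $\zeta_\epsilon/\epsilon\to\psi1_{\{w=\underline w\}}$ boundedly as $\epsilon\to0$. Hence \eqref{eq:test} gives $\int_{\{w=\underline w\}}(\frac12-\beta)\psi\,dx\le0$. As $\beta\le0$ on this set, $w>\underline w$ a.e. in $\{\psi>0\}$. In particular $w>0$ a.e. in $B_1$.
\end{proof}

\section{The inverse problem}\label{sec:inverse}

Let $(A_j,a_j)$ be admissible pairs satisfying \eqref{eq:supp}. Extend $b_j$ by $b_j(x,z)=V_j(x)z$ for $x\in\Omega_e$, and put
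\[
d=\kappa_1-\kappa_2,\qquad D=K_1-K_2,\qquad \tilde b=b_1-b_2 .
\]

\subsection{The Cauchy data}

\begin{lemma}\label{lem:same}
Let $u$ solve \eqref{eq:main} for $(A_1,a_1)$, and suppose that its Cauchy data belong to $\mathcal C_2$. Then $Du=\tilde b(x,u)$ a.e. in $\Omega\cup W_2$.
\end{lemma}

\begin{proof}
Let $u'$ be a solution for $(A_2,a_2)$ with the same Cauchy data. Then $u-u'\in H$. By \eqref{eq:supp} and \eqref{eq:op}, $\Ls(u-u')=0$ in $U_2$. Lemma~\ref{lem:riesz} gives $u=u'$. Now subtract the two equations in $\Omega$, and the two measurements in $W_2$.
\end{proof}

\subsection{Linearization}\label{sec:lin}
Assume the hypotheses of Theorem~\ref{thm:small}, and let $J$ be the map of Section~\ref{sec:stab} for $(A_1,a_1)$. Fix $x_1\ne x_2$ in $\Omega$, and take $B_1,B_2,h_1,h_2$ from Proposition~\ref{prop:sign}. Extend $h_1,h_2$ to a sequence $h_k=h_{g_k}$, $g_k\in\mathcal D$, whose span is dense in $H^*$.

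Let $\mathcal Q=[-1,1]^{\mathbb N}$ carry the product of the normalized Lebesgue measures. Multiply the $g_k$ by small positive constants, using the same constant for $g_1$ and $g_2$. We can thus arrange that $\sum t_kg_k$ converges in $\mathcal D$ to an element of $\mathcal D_0$ for every $t\in\mathcal Q$. Put
\[
f_t=\sum_kt_kh_k,\qquad v_t=J(f_t).
\]
By Proposition~\ref{prop:J}(iii) and Lemma~\ref{lem:same},
\begin{equation}\label{eq:key}
Dv_t=\tilde b(x,v_t)\quad\text{a.e. in }\Omega,\ \text{ for every }t\in\mathcal Q .
\end{equation}

We will often freeze all coordinates of $t$ except two, say $t_i$ and $t_j$. By Proposition~\ref{prop:J}(ii), $v_t$ and $Dv_t$ are Lipschitz functions of $(t_i,t_j)$ with values in $L^\infty(\Omega)$. Choose representatives for rational $(t_i,t_j)$ and extend them by continuity. Then, for almost every $x$, the functions $v_t(x)$ and $Dv_t(x)$ are Lipschitz in $(t_i,t_j)$ and satisfy \eqref{eq:key} for all $(t_i,t_j)$. We always use these representatives. Their pointwise partial derivatives agree almost everywhere with the derivatives taken in $L^2(\Omega)$.

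We also use the following consequence of the area formula \cite{EG}: a Lipschitz map $[-1,1]^2\to\R^2$ has a null image if and only if its Jacobian vanishes almost everywhere.

\begin{lemma}\label{lem:module}
For almost every $t\in\mathcal Q$, the map $J$ has a bounded linear G\^ateaux derivative $J'_t:H^*\to H$ at $f_t$. Let $\mathcal V_t$ be the closure of its range in $L^2(\Omega)$. Then $1_Ev\in\mathcal V_t$ for every $v\in\mathcal V_t$ and every measurable $E\subset\Omega$.
\end{lemma}

\begin{proof}
The first assertion is a standard argument \cite{Man}. Rademacher's theorem holds for maps from $\R^k$ into a Hilbert space. By Fubini's theorem, for almost every $t$ and every $k$, the restriction of $J$ to $f_t+\operatorname{span}\{h_1,\dots,h_k\}$ is differentiable at $f_t$. Since $J$ is Lipschitz and the $h_k$ span a dense subspace, $J$ is G\^ateaux differentiable at $f_t$.

Let $f\in L^2(\Omega)$ be orthogonal to $\mathcal V_t$. Proposition~\ref{prop:J}(i) gives $\frac12\|J_t'f\|_H^2\le\langle f,J'_tf\rangle=0$, so $J'_tf=0$. Let $h\in H^*$, $v=J_t'h$ and $\lambda\in\R$. As $\epsilon\to0$,
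\[
w_\epsilon:=\epsilon^{-1}\big(J(f_t+\epsilon(h+\lambda f))-J(f_t)\big)\to v\quad\text{in }H .
\]
By \eqref{eq:diff}, $\beta_\epsilon:=h+\lambda f+Tw_\epsilon-\Ls w_\epsilon$ is a function in $L^p(\Omega)$ with $\beta_\epsilon w_\epsilon\ge0$. Hence $\langle\beta_\epsilon,\chi w_\epsilon\rangle\ge0$ for $0\le\chi\in C_c^\infty(\Omega)$. In the limit,
\[
\langle h+Tv-\Ls v,\chi v\rangle+\lambda\int_\Omega f\chi v\,dx\ge0 .
\]
Since $\lambda$ is arbitrary, the integral vanishes for all such $\chi$. Thus $fv=0$ a.e. By density this holds for every $v\in\mathcal V_t$. So $1_Ev$ is orthogonal to every $f\in\mathcal V_t^\perp$, as required.
\end{proof}

\begin{lemma}\label{lem:kernel}
For almost every $t\in\mathcal Q$ and all $v,v'\in\mathcal V_t$,
\[
v(x)\,d(x,y)\,v'(y)=0\quad\text{for a.e. }(x,y)\in\Omega\times\Omega .
\]
\end{lemma}

\begin{proof}
Freeze all coordinates except $t_i,t_j$. For almost every $x$, the Lipschitz map $(t_i,t_j)\mapsto(v_t(x),Dv_t(x))$ takes values in the graph of the continuous function $\tilde b(x,\cdot)$, by \eqref{eq:key}. This graph is a null set, so the Jacobian vanishes almost everywhere. By Fubini's theorem, for almost every $t\in\mathcal Q$ the identity
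\begin{equation}\label{eq:wedge}
v\,Dv'=v'\,Dv\quad\text{a.e. in }\Omega
\end{equation}
holds for $v=J'_th_i$, $v'=J'_th_j$ and all $i,j$. By bilinearity and continuity it holds for all $v,v'\in\mathcal V_t$.

Let $E,E'\subset\Omega$ be disjoint cubes. By Lemma~\ref{lem:module}, we may apply \eqref{eq:wedge} to $1_Ev$ and $1_{E'}v'$. The right side vanishes on $E$, and integration over $E$ gives
\[
\iint_{E\times E'}v(x)\,d(x,y)\,v'(y)\,dx\,dy=0 .
\]
The integrand belongs to $L^1(\Omega\times\Omega)$. Lebesgue differentiation at points off the diagonal completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}

\subsubsection{The determination of the magnetic potential}
Freeze $t_3,t_4,\dots$ so that the conclusions of Lemmas~\ref{lem:module} and \ref{lem:kernel} hold for almost every $(t_1,t_2)$. For $(x,y)\in B_1\times B_2$, consider the Lipschitz map
\[
\Phi=(\Phi_1,\Phi_2):[-1,1]^2\to\R^2,\qquad\Phi(t_1,t_2)=(v_t(x),v_t(y)).
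\]
Its Jacobian is $J'_th_1(x)J'_th_2(y)-J'_th_2(x)J'_th_1(y)$. By Lemma~\ref{lem:kernel} and Fubini's theorem, this Jacobian vanishes almost everywhere for almost every $(x,y)$ with $d(x,y)\ne0$. For such $(x,y)$ the image of $\Phi$ is a null set.

On the other hand, Proposition~\ref{prop:sign} shows that for almost every $(x,y)\in B_1\times B_2$,
\begin{gather*}
\Phi_1(-1,\tau)\le\Phi_1(-\tfrac12,0)<\Phi_1(\tfrac12,0)\le\Phi_1(1,\tau),\\
\Phi_2(\tau,-1)\le\Phi_2(0,-\tfrac12)<\Phi_2(0,\tfrac12)\le\Phi_2(\tau,1).
\end{gather*}
These inequalities hold first for rational $\tau\in[-1,1]$, and then for all $\tau\in[-1,1]$ by continuity. By the Poincar\'e--Miranda theorem, the image of $\Phi$ contains the rectangle
\[
[\Phi_1(-\tfrac12,0),\Phi_1(\tfrac12,0)]\times[\Phi_2(0,-\tfrac12),\Phi_2(0,\tfrac12)],
\]
which has positive area. Therefore $d=0$ a.e. in $B_1\times B_2$.

The points $x_1\ne x_2$ were arbitrary, and countably many of the sets $B_1\times B_2$ cover $\Omega\times\Omega$ minus the diagonal. Hence $d=0$, that is, $A_{1,a||}=A_{2,a||}$, a.e. in $\Omega\times\Omega$.

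\subsubsection{The determination of the electric potential}
Now \eqref{eq:key} says that $\tilde b(x,v_t)=0$. Take $t=(\tau,0,0,\dots)$ with $|\tau|\le1$. For almost every $x\in B_1$, the value $v_t(x)$ depends continuously on $\tau$. By Proposition~\ref{prop:sign} and $J(0)=0$, it is negative at $\tau=-1$ and positive at $\tau=1$. Thus $\tilde b(x,\cdot)$ vanishes in a neighborhood of $0$. Countably many of the balls $B_1$ cover $\Omega$, and the theorem is proved. \qed

\begin{remark}\label{rem:LZ}
Suppose that $A_1,A_2$ vanish outside $\Omega\times\Omega$. By Theorem~\ref{thm:small} and Lemma~\ref{lem:same}, the inclusion $\mathcal C_1(\mathcal S,R)\subset\mathcal C_2$ is then equivalent to the following: $A_{1,a||}=A_{2,a||}$, and $b_1(x,u)=b_2(x,u)$ in $\Omega$ for every solution $u$ that enters $\mathcal C_1(\mathcal S,R)$.

In \cite{LZ} it is assumed in addition that $a$ is analytic in $z$ with $a(x,0)=0$, that $\kappa\ge0$, and that $Q+\partial_za\ge0$ for $|z|<R_0$. Then \eqref{eq:osl} holds. By \eqref{eq:form}, each datum has at most one solution with $\|u\|_\infty<R_0$. Equality of the DN maps of \cite{LZ} therefore gives $\mathcal C_1(\mathcal S,R)\subset\mathcal C_2$ for $R<R_0$ and small $\mathcal S$. Theorem~\ref{thm:small} yields $A_{1,a||}=A_{2,a||}$ and $a_1+Q_1z=a_2+Q_2z$ in $\Omega\times\R$, which is the conclusion of \cite[Theorem 1]{LZ}.
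\end{remark}

\subsection{Proof of Theorem~\ref{thm:large}}
Solutions vanish a.e. outside $\Omega\cup W_1$. So the stated conditions imply $\mathcal C_1(R)=\mathcal C_2(R)$, by \eqref{eq:op}.

Conversely, suppose that $\mathcal C_1(R)\subset\mathcal C_2$. Let $\phi\in C_c^\infty(\Omega\cup W_1)$ with $\sup|\phi|<R$. For small $\delta$, Lemma~\ref{lem:same} applies to the solution $u=\phi+g+r$ of Proposition~\ref{prop:runge}. Since $K_jg=V_jg=0$, it gives $D(\phi+r)=\tilde b(x,\phi+r)$. Letting $\delta\to0$, we obtain
\begin{equation}\label{eq:all}
D\phi=\tilde b(x,\phi)\quad\text{a.e. in }\Omega\cup W_2 .
\end{equation}
The choice $\phi=0$ shows that $\tilde b(x,0)=0$. By bounded pointwise approximation, \eqref{eq:all} also holds for $\phi=z1_E$, where $|z|<R$ and $E$ is a closed cube in $\Omega\cup W_1$.

It follows that $\int_Ed(x,y)\,dy=0$ for almost every $x\in(\Omega\cup W_2)\setminus E$. By Lebesgue differentiation, $d=0$ a.e. in $(\Omega\cup W_2)\times(\Omega\cup W_1)$. Now \eqref{eq:all} gives $\tilde b(x,z)=0$ for almost every $x\in\Omega\cup(W_1\cap W_2)$ and every rational $|z|<R$. Continuity in $z$ completes the proof. \qed

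\section{Counterexamples}\label{sec:ex}

\subsection{H\"older continuous nonlinearities}
We use two classical facts.

The first is the mean value inequality. Let
\[
\mathcal A_\rho(y)=c\rho^{2s}(|y|^2-\rho^2)^{-s}|y|^{-n}1_{\{|y|>\rho\}},\qquad\int\mathcal A_\rho\,dy=1 .
\]
If $w\in L^\infty(\R^n)$, $\lambda\ge0$, and $\Ls w\le\lambda$ in the sense of distributions in $B(x_0,2\rho)$, then
\begin{equation}\label{eq:mean}
w\le\mathcal A_\rho*w+C\lambda\rho^{2s}\quad\text{a.e. in }B(x_0,\rho).
\end{equation}
This follows by mollification from the Poisson--Green formula for a ball \cite{Bucur}.

The second is the two constants estimate for the ternary Cantor set $\Gamma\subset[0,1]$. This set is not polar, so its complement has a Green function $\mathfrak g$ with pole at infinity \cite{Ran}. Suppose that $h$ is holomorphic near the disc $|\zeta|\le L'$, where $L'>L>1$. If $|h|\le1$ in this disc and $|h|\le X\le1$ on $\Gamma$, then the maximum principle gives
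\begin{equation}\label{eq:two}
|h(\zeta)|\le X^{\vartheta}\ \text{ for }|\zeta|\le L,\qquad\vartheta=1-\frac{\max_{|\zeta|\le L}\mathfrak g}{\min_{|\zeta|=L'}\mathfrak g}.
\end{equation}
For fixed $L$, we have $\vartheta\to1$ as $L'\to\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:ex}(a)]
\emph{Step 1: the nonlinearity.}
Fix $\alpha'\in(\alpha,1)$. Let $G_+$ and $G_-$ be the unions of the intervals removed at the even and at the odd steps of the construction of $\Gamma$. For small $\eta>0$, let $x_i$ range over the points of $2\eta\mathbb Z^n$ with $x_i+\eta[0,1]^n\subset\Omega$. Since $\Omega$ is Lipschitz, each point of $\Omega$ lies within distance $(L-1)\eta$ of some $x_i$, with $L$ independent of $\eta$. Put
\[
E_\pm=\bigcup_i\big(x_i+\eta\,(G_\pm\times(0,1)^{n-1})\big),\qquad Z=\bigcup_i\big(x_i+\eta\,\Gamma^n\big)\subset\overline{E_+}\cap\overline{E_-}.
\]
Every interval that remains in the construction of $\Gamma$ contains gaps of both parities of comparable length. Hence there is $c_0>0$ such that
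\begin{equation}\label{eq:cork}
B(x,r)\cap E_\pm\text{ contains a ball of radius }c_0r\quad\text{if }x\in\overline{E_\pm},\ 0<r\le\eta .
\end{equation}
Define
\[
a(x,z)=\begin{cases}-|z|^\alpha,&x\in E_-,\\ |z|^{\alpha'},&x\in E_+,\\ |z|^{\alpha'}\operatorname{sign}z,&\text{otherwise}.\end{cases}
\]
Let $u=g+v$ be a solution with $|g|<1$ and $\mu:=\|v\|_\infty\le1$. Write $h=h_g$. Then
\[
\Ls v+a(x,v)=f\ \text{ in }\Omega,\qquad\|f-h\|_\infty\le C\mu .
\]
Since $\Ls v$ is bounded in $\Omega$, the function $v$ is continuous there \cite{RS}. All constants below are independent of $A$ and $g$.

\emph{Step 2: the source is small.}
Let $d_0=\operatorname{dist}(W_1,\Omega)$ and $x\in\Omega$. If $\zeta\in\C^n$, $|\zeta-x|\le d_0/4$ and $y\in W_1$, then $\operatorname{Re}\sum_k(\zeta_k-y_k)^2\ge\frac12|x-y|^2$. So $h$ extends holomorphically to these complex balls, with a uniform bound.

Let $X=\sup_Z|h|$. Apply \eqref{eq:two} to a fixed multiple of $h(x_i+\eta\zeta)$, in one variable at a time, with $L'$ comparable to $d_0/\eta$. Together with Cauchy's estimate, this gives
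\[
\|h\|_\infty+\|\nabla h\|_\infty\le CX^\theta,\qquad\theta=\vartheta^n .
\]
Since $\theta\to1$ as $\eta\to0$, we can fix $\eta$ so that $\sigma:=\theta/(1+2s(1-\theta))>\alpha'$.

Let $x\in Z$ and $0<r\le\eta$. Test the equation with a nonnegative bump function of integral one, adapted to the ball in $E_+$ given by \eqref{eq:cork}. Since $a\ge0$ there, the corresponding average of $h$ is at least $-C\mu r^{-2s}$. In the same way, an average of $h$ over the ball in $E_-$ is at most $C\mu r^{-2s}$. Hence
\[
X\le C\mu r^{-2s}+CrX^\theta .
\]
If $X>0$, the choice $r=cX^{1-\theta}$ with small $c$ gives $X^{1+2s(1-\theta)}\le C\mu$. In all cases $\|h\|_\infty\le C\mu^\sigma$, and therefore
\begin{equation}\label{eq:fsmall}
\|f\|_\infty=o(\mu^{\alpha'})\quad\text{as }\mu\to0 .
\end{equation}
If $\mu=0$, then $h=0$, and $g=0$ by Lemma~\ref{lem:riesz}. It remains to exclude a sequence of solutions $v_k$ with $0<\mu_k\to0$.

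\emph{Step 3: rescaling.}
Let $\lambda=\max\{\sup_{E_-}v,\|f\|_\infty^{1/\alpha'}\}$. Where $v>\lambda$ we have $a(x,v)=v^{\alpha'}\ge f$. Testing with $(v-\lambda)_+$ shows that $v\le\lambda$. The same argument applies to $-v$ and $E_+$. By \eqref{eq:fsmall},
\[
\sup v\le\max\{\sup_{E_-}v,\ o(\mu)\},\qquad\sup(-v)\le\max\{\sup_{E_+}(-v),\ o(\mu)\}.
\]
After passing to a subsequence, one of the following cases occurs, with some $c_1>0$.
\begin{enumerate}
\item There are $y_k\in E:=E_-$ with $v_k(y_k)\ge c_1\mu_k$. We put $\ell_k=\mu_k^{(1-\alpha)/2s}$ and $w_k=v_k(y_k+\ell_k\,\cdot)/\mu_k$.
\item $\sup v_k=o(\mu_k)$, and there are $y_k\in E:=E_+$ with $v_k(y_k)\le-c_1\mu_k$. We put $\ell_k=\mu_k^{(1-\alpha')/2s}$ and $w_k=-v_k(y_k+\ell_k\,\cdot)/\mu_k$.
\end{enumerate}
In both cases $|w_k|\le1$ and $w_k(0)\ge c_1$. The rescaled domains exhaust $\R^n$, because $\overline E\subset\Omega$. In these domains, \eqref{eq:fsmall} gives
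\[
\Ls w_k\le1+o(1),\qquad\Ls w_k\ge|w_k|-o(1)\ \text{ on }(E-y_k)/\ell_k .
\]
In case (1) we also have $\Ls w_k\ge-o(1)$, and in case (2) we have $w_k\ge-o(1)$.

Let $w$ be a weak-$*$ limit of a subsequence in $L^\infty(\R^n)$. Applying \eqref{eq:mean} to $w_k$ at the origin with a small fixed $\rho$ gives $\int\mathcal A_\rho w\ge c_1/2$. Thus $w\ne0$. By \eqref{eq:cork} and a diagonal argument, for every $j\in\mathbb N$ there is a ball $B'_j\subset B(0,j)$ of radius $c_0j/2$ such that
\begin{equation}\label{eq:super}
\Ls w\ge|w|\quad\text{in }B_j' .
\end{equation}
Here we passed to the limit in the two linear inequalities $\Ls w_k\ge\pm w_k-o(1)$.

\emph{Step 4: the limit is nonnegative.}
This is clear in case (2). In case (1), $\Ls w\ge0$ in $\R^n$. Suppose that $\operatorname{ess\,inf}w=-\nu<0$. Let $B''_j$ be the ball concentric with $B'_j$ of half the radius. Testing \eqref{eq:super} with a bump function shows that the mean of $|w|$ over $B_j''$ is $O(j^{-2s})$. Apply \eqref{eq:mean} to $-w$ with $\rho=c_0j/8$. For almost every $x$ and all $j>|x|$, we obtain
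\[
w(x)+\nu\ge cj^{-n}\int_{B''_j\setminus B(x,\rho)}(w+\nu)\,dy\ge c'\nu-Cj^{-2s},
\]
where $c'>0$ is independent of $x$ and $j$. Letting $j\to\infty$ contradicts the definition of $\nu$.

\emph{Step 5: conclusion.}
Let $\psi\in C_c^\infty(\R^n)$ be positive in $B(0,1)$ and zero elsewhere. The continuous function $\Ls\psi$ is negative for $|x|\ge1$. Hence $\Ls\psi<C\psi$ in $\R^n$ for some $C$. Translate and dilate $\psi$ to a function $\psi_j$ with support $\overline{B_j''}$. For large $j$ we have $\Ls\psi_j<\psi_j$ in $\R^n$. But \eqref{eq:super} gives
\[
\int_{\R^n}w\,(\Ls\psi_j-\psi_j)\,dx\ge0 .
\]
Since $w\ge0$, this forces $w=0$, contradicting Step 3.
\end{proof}

\subsection{Magnetic potentials without the support condition}

\begin{proof}[Proof of Theorem~\ref{thm:ex}(b)]
Let $\varrho(x)=(1+|x|^2)^{-N}$. We first realize a prescribed kernel by a magnetic potential. Let $\kappa$ be symmetric with $0\le\kappa\le2\varrho\otimes\varrho$. Assume that $\kappa$ is a finite sum of tensor products of smooth functions that are $O(\varrho)$. Put
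\[
A^\kappa=\frac{\kappa\,\omega}{2|\omega|^2},\qquad V^\kappa(x)=\int\big(\kappa+|A^\kappa|^2\big)\,dy .
\]
Since $\omega/|\omega|^2$ is homogeneous of degree $n/2+s>1$ in $y-x$, both functions are $C^1$. Moreover, $|A^\kappa|^2\le C\varrho\otimes\varrho$ and $V^\kappa\le C_1\varrho$, with constants independent of $\kappa$.

Fix $V=2C_1\varrho$. Choose $e\in C_c^\infty(\R^n,\R^n)$ with $e(z)\cdot z=0$ and $\int|e|^2=1$, which is possible because $n\ge2$. Define
\begin{equation}\label{eq:realize}
A(x,y)=A^\kappa(x,y)+\sqrt{V(x)-V^\kappa(x)}\;e(y-x).
\end{equation}
Then $A$ has the regularity and decay stated in the theorem, $A_{s||}=0$ and $A_{a||}=A^\kappa$. By \eqref{eq:gauge} and \eqref{eq:op}, $\Ls_A=\Ls-K+V$, where $K$ has kernel $\kappa$ and $V$ does not depend on $\kappa$. By \eqref{eq:form}, the exterior problem for $\Ls_A$ is well posed.

Let $A_1$ correspond to $\kappa_1=\varrho\otimes\varrho$, and write $\mathcal L_1=\Ls_{A_1}$. Choose $\phi=\Delta^N\phi_0$ with $0\ne\phi_0\in C_c^\infty(\Omega)$. Then $\Ls\phi=O(|x|^{-n-2s-2N})$ at infinity. So $\xi=\mathcal L_1\phi$ is smooth and $O(\varrho)$. For $\epsilon>0$ put $Su=u+\epsilon\langle u,\phi\rangle\phi$. The operator $\mathcal L_2=S\mathcal L_1S$ equals $\Ls-K_2+V$, where
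\[
\kappa_2=\kappa_1-\epsilon(\phi\otimes\xi+\xi\otimes\phi)-\epsilon^2\langle\xi,\phi\rangle\,\phi\otimes\phi .
\]
For small $\epsilon$ we have $0\le\kappa_2\le2\varrho\otimes\varrho$. Thus $\mathcal L_2=\Ls_{A_2}$, with $A_2$ given by \eqref{eq:realize}. By \eqref{eq:form}, $\langle\xi,\phi\rangle>0$, and so $\langle\kappa_1-\kappa_2,\phi\otimes\phi\rangle>0$. Hence $A_{1,a||}\ne A_{2,a||}$ in $\Omega\times\Omega$.

The symmetric operator $S$ maps $H$ onto itself, does not change exterior values, and fixes every function supported in $\Omega_e$. Therefore $\mathcal L_2u=0$ in $\Omega$ if and only if $\mathcal L_1(Su)=0$ in $\Omega$. In addition, $\mathcal L_2u=\mathcal L_1(Su)$ in $\Omega_e$. The two DN maps are thus equal.

Finally, let $W_1,W_2$ be bounded. Choose $\chi\in C_c^\infty(\R^n)$ with $0\le\chi\le1$ and $\chi=1$ on $O=\Omega\cup W_1\cup W_2$. Replace $\kappa_j$ by $(\chi\otimes\chi)\kappa_j$, and multiply the last term of \eqref{eq:realize} by $\chi(x)$. The resulting potentials have compact support. Their kernels on $O\times O$ and their functions $V$ on $O$ are unchanged, so the partial DN maps are still equal.
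\end{proof}

\begin{thebibliography}{99}

\bibitem{BGU} S.~Bhattacharyya, T.~Ghosh, and G.~Uhlmann. Inverse problems for the fractional-Laplacian with lower order non-local perturbations. arXiv:1810.03567.

\bibitem{Bucur} C.~Bucur. Some observations on the Green function for the ball in the fractional Laplace framework. \emph{Commun. Pure Appl. Anal.}, 15:657--699, 2016.

\bibitem{Covi} G.~Covi. An inverse problem for the fractional Schr\"odinger equation in a magnetic field. \emph{Inverse Problems}, 36:045004, 2020.

\bibitem{Covi2} G.~Covi. Uniqueness for the fractional Calder\'on problem with quasilocal perturbations. arXiv:2110.11063.

\bibitem{CLY} G.~Covi, R.-Y. Lai, and L.~Yan. The higher-order fractional Schr\"odinger equation with nonlinear local perturbations: Uniqueness. arXiv:2511.05384.

\bibitem{DSV} S.~Dipierro, O.~Savin, and E.~Valdinoci. All functions are locally $s$-harmonic up to a small error. \emph{J. Eur. Math. Soc.}, 19:957--966, 2017.

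\bibitem{DSV2} S.~Dipierro, O.~Savin, and E.~Valdinoci. On divergent fractional Laplace equations. arXiv:1907.11376.

\bibitem{EG} L.~C. Evans and R.~F. Gariepy. \emph{Measure Theory and Fine Properties of Functions}. CRC Press, 1992.

\bibitem{FPZ} C.~Fabre, J.-P. Puel, and E.~Zuazua. Approximate controllability of the semilinear heat equation. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 125:31--61, 1995.

\bibitem{GRSU} T.~Ghosh, A.~R\"uland, M.~Salo, and G.~Uhlmann. Uniqueness and reconstruction for the fractional Calder\'on problem with a single measurement. \emph{J. Funct. Anal.}, 279:108505, 2020.

\bibitem{GSU} T.~Ghosh, M.~Salo, and G.~Uhlmann. The Calder\'on problem for the fractional Schr\"odinger equation. \emph{Anal. PDE}, 13:455--475, 2020.

\bibitem{JNS} D.~Johansson, J.~Nurminen, and M.~Salo. Inverse problems for semilinear elliptic PDE with a general nonlinearity $a(x,u)$. arXiv:2312.12196.

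\bibitem{JNS2} D.~Johansson, J.~Nurminen, and M.~Salo. Inverse problems for semilinear elliptic equations with low regularity. arXiv:2505.05278.

\bibitem{KMS} P.-Z. Kow, S.~Ma, and S.~K. Sahoo. An inverse problem for semilinear equations involving the fractional Laplacian. arXiv:2201.05407.

\bibitem{LL} R.-Y. Lai and Y.-H. Lin. Global uniqueness for the fractional semilinear Schr\"odinger equation. \emph{Proc. Amer. Math. Soc.}, 147:1189--1199, 2019.

\bibitem{LL2} R.-Y. Lai and Y.-H. Lin. Inverse problems for fractional semilinear elliptic equations. arXiv:2004.00549.

\bibitem{LZ} R.-Y. Lai and T.~Zhou. An inverse problem for non-linear fractional magnetic Schr\"odinger equation. arXiv preprint, March 2021.

\bibitem{Li} L.~Li. Determining the magnetic potential in the fractional magnetic Calder\'on problem. arXiv:2006.10150.

\bibitem{Man} P.~Mankiewicz. On the differentiability of Lipschitz mappings in Fr\'echet spaces. \emph{Studia Math.}, 45:15--29, 1973.

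\bibitem{RZ} J.~Railo and P.~Zimmermann. Counterexamples to uniqueness in the inverse fractional conductivity problem with partial data. arXiv:2203.02442.

\bibitem{Ran} T.~Ransford. \emph{Potential Theory in the Complex Plane}. Cambridge University Press, 1995.

\bibitem{Riesz} M.~Riesz. Int\'egrales de Riemann--Liouville et potentiels. \emph{Acta Sci. Math. (Szeged)}, 9:1--42, 1938.

\bibitem{RS} X.~Ros-Oton and J.~Serra. The Dirichlet problem for the fractional Laplacian: regularity up to the boundary. \emph{J. Math. Pures Appl.}, 101:275--302, 2014.

\bibitem{UZ} G.~Uhlmann and P.~Zimmermann. An inverse obstacle problem for the fractional Schr\"odinger equation. arXiv:2607.22079.

\end{thebibliography}

\end{document}
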